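\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hel}{\mathcal H}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Hreg}{\mathcal H^{\mathrm{reg}}}
\newcommand{\Cal}{\overline{\operatorname{Cal}}}
\newcommand{\Ang}{\operatorname{Ang}}
\newcommand{\ob}{\operatorname{ob}}
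\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\supp}{\operatorname{supp}}

\title{A universal extension of helicity to all exact volume-preserving flows without rest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold asked whether helicity can be defined for volume-preserving flows that are only continuous. Edtmair and Seyfaddini constructed a universal extension for exact flows without rest points, under the hypothesis that every flow line has measure zero. We remove this hypothesis and keep the universal target group.

We also go beyond volume. For a topological flow without rest points, we define the helicity of any exact invariant measure whose support has no isolated periodic orbit. It is given by an explicit formula in terms of winding numbers of nearby flow lines. These winding numbers need not be integrable, and we regularize them with spectral invariants of curves in a cylinder.
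\end{abstract}

\tableofcontents

\section{Introduction}

Helicity measures how the field lines of a divergence-free vector field wind around one another. It is conserved in ideal fluids and plasmas, and Arnold \cite{Arn} identified it with the average asymptotic linking number of trajectories. Since linking makes sense for continuous curves, he asked whether helicity has a meaning for continuous flows. This article completes the answer for flows without rest points.

\subsection{Helicity and Arnold's question}

Let $\mu$ be a volume form on a closed $3$-manifold $Y$. A smooth vector field $X$ is \emph{exact} if $\omega=\iota_X\mu$ has a primitive $\alpha$, and its helicity is then
\[
\Hel(\omega)=\int_Y\alpha\wedge\omega .
\]
A measure-preserving topological flow is called exact if its mass flow vanishes.

\begin{question}[Arnold]
Can helicity be extended to exact volume-preserving topological flows?
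\end{question}

Edtmair and Seyfaddini \cite[Theorem 1.3]{ES} gave such an extension for flows that have no rest points and whose flow lines all have measure zero. Their extension is a conjugacy invariant. It is also compatible with the Calabi invariant: if $\psi\#\cP$ is obtained from the flow $\psi$ by suspending a Hamiltonian homeomorphism $g$ of a surface inside a flow box, then
\begin{equation}\label{eq:plugflow}
\Hbar(\psi\#\cP)=\Hbar(\psi)+\Cal(g).
\end{equation}
Here $\Cal$ is a chosen extension of the Calabi homomorphism to homeomorphisms, natural under embeddings of surfaces. Our first result is that the hypothesis on flow lines is unnecessary.

\begin{thm}\label{thm:flows}
For every choice of $\Cal$, helicity extends to all exact volume-preserving topological flows without rest points on $(Y,\mu)$. The extension is invariant under conjugation by volume- and orientation-preserving homeomorphisms and satisfies \eqref{eq:plugflow}.
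\end{thm}

A flow line of positive volume is periodic. There can be infinitely many of them, and they can carry all the volume of an open set; see \cite[Example 8.12]{ES}. They cannot simply be discarded, because the remaining measure is in general neither exact nor of full support, and \cite{ES} needs both properties. The theorem contains a rigidity statement: if a sequence of plug insertions turns a flow into a conjugate of itself, then the Calabi invariants of the plugs add up to zero.

The main results, Theorems \ref{thm:universal} and \ref{thm:explicit}, are stated in Section \ref{sec:main}.

\subsection{Context and earlier work}

Gambaudo and Ghys \cite{GG97} related helicity to the Calabi invariant. Using Fathi's description of the latter as an average winding number, they proved its topological invariance for diffeomorphisms of the disc that preserve a non-atomic measure. Average linking numbers of invariant measures of differentiable flows were studied by Contreras and Iturriaga \cite{CI}. M\"uller and Spaeth \cite{MS} treated flows preserving a regular contact form.

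For homeomorphisms, the average winding number may diverge. After the proof of the simplicity conjecture \cite{CHS}, the Calabi homomorphism was extended to area-preserving homeomorphisms by means of link spectral invariants \cite{CHMSS1,CHMSS2,MT}. Edtmair and Seyfaddini \cite{ES} brought this to dimension three by showing that their flows become smooth, up to reparametrization, after a plug is inserted. This fails when a flow line has positive measure, so a different construction is needed.

We borrow several ideas. Quasimorphisms whose defects tend to zero are used to build homomorphisms in \cite{CHMSS1,CHMSS2}. Averaging a pointwise quasi-cocycle goes back to Gambaudo--Ghys \cite{GG04} and Py \cite{Py}. Khanevsky \cite{Kha} used quasimorphisms to measure the winding of discs of a given area around a puncture. Our Lemma \ref{lem:bound} is a one-sided form of Viterbo's spectral bound for the circle, whose two-sided form is due to Shelukhin \cite{She}. Its proof compares a Lagrangian with its translates, as in \cite{GV,Vit22}.

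\subsection{Measured foliations}

Let $Y$ be a closed oriented topological $3$-manifold. A \emph{measured foliation} $\Omega=(\mathcal F,\Lambda)$ on $Y$ is an oriented one-dimensional $C^0$ foliation together with a holonomy-invariant transverse measure that is finite on compact transversals. It is \emph{exact} if its asymptotic cycle vanishes; see \eqref{eq:exact}. A flow without rest points and a finite invariant measure determine a measured foliation.

The $C^0$ Hamiltonian structures of \cite{ES} are the measured foliations for which $\Lambda$ has full support and no atoms. The smooth ones are given by nowhere vanishing closed $2$-forms $\omega$. An atom of $\Lambda$ lies on a closed leaf, which we call an \emph{atomic leaf}. We call it \emph{isolated} if the atom is an isolated point of the support of $\Lambda$ in a transversal. There are no isolated atomic leaves if $\Lambda$ has full support, or if it has no atoms.

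\subsection{Plugs and the Calabi invariant}

Let $\cR$ be the abelianization of the group of compactly supported area-preserving homeomorphisms of the open disc. By \cite[Theorem 1.4]{ES}, every open surface $M$ with an area form carries a homomorphism $\Cal:\overline{\operatorname{Ham}}(M)\to\cR$, natural under area-preserving topological embeddings. The classical Calabi invariant identifies $\R$ with a subgroup of $\cR$. The natural real-valued extensions are the compositions of $\Cal$ with retractions $\cR\to\R$. From now on $\Cal$ denotes the $\cR$-valued homomorphism.

A \emph{plug} $\cP$ for $\Omega$ consists of an embedding of $(0,1)\times M$ into $Y$, taking the lines $(0,1)\times\{x\}$ into leaves and the area to $\Lambda$, and an isotopy $g^t$ in $\overline{\operatorname{Ham}}(M)$ from the identity to some $g$, stationary near $t=0,1$. Replacing the lines by the curves $(t,g^t(x))$ gives a measured foliation $\Omega\#\cP$. We put $\Cal(\cP)=\Cal(g)$.

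For singular measures we need a wider notion. A \emph{generalized plug} $(g,m)$ consists of a flow box over a planar disc whose transverse measure $m$ has no atoms, and a compactly supported homeomorphism $g$ of that disc preserving $m$. It is inserted by suspending any compactly supported isotopy from the identity to $g$. We write $\Ang_g(x,y)$ for the number of turns made by $g^t(y)-g^t(x)$.

\subsection{Main results}\label{sec:main}

\begin{thm}\label{thm:universal}
One can assign an element $\Hbar(\Omega)\in\cR$ to every exact measured foliation $\Omega$ of full support so that the following hold.
\begin{enumerate}
\item Extension: $\Hbar(\omega)=\Hel(\omega)$ for every smooth exact Hamiltonian structure $\omega$.
\item Invariance: $\Hbar(f^*\Omega)=\Hbar(\Omega)$ for every orientation-preserving homeomorphism $f$.
\item Calabi Compatibility: $\Hbar(\Omega\#\cP)=\Hbar(\Omega)+\Cal(\cP)$ for every plug $\cP$.
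\end{enumerate}
\end{thm}

By the uniqueness in \cite[Theorem 1.5]{ES}, $\Hbar$ restricts to the universal helicity of Edtmair and Seyfaddini when there are no atoms.

The second theorem also drops the assumption of full support. Let $\cK$ be the vector space of real functions of a parameter $\hbar\in(0,1]$, modulo those that are $O(\hbar)$ as $\hbar\to0$. The constant functions form a copy of $\R$ in $\cK$.

\begin{thm}\label{thm:explicit}
Formula \eqref{eq:H} assigns an element $\Hreg(\Omega)\in\cK$ to every exact measured foliation without isolated atomic leaves, and the following hold.
\begin{enumerate}
\item Extension: if $\mathcal F$ is smooth and $\Lambda$ has no atoms, then $\Hreg(\Omega)\in\R$. For a smooth exact Hamiltonian structure, $\Hreg(\omega)=\Hel(\omega)$.
\item Invariance: $\Hreg(f^*\Omega)=\Hreg(\Omega)$ for every orientation-preserving homeomorphism $f$.
\item Calabi Compatibility: there is a homomorphism $\Phi:\cR\to\cK$, equal to the identity on $\R$, such that $\Hreg(\Omega\#\cP)=\Hreg(\Omega)+\Phi(\Cal(\cP))$ for every plug $\cP$.
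\item Generalized plugs: inserting $(g,m)$ changes $\Hreg$ by an element $\Phi(g,m)$ that is additive in $g$. If $g$ is a diffeomorphism, then $\Phi(g,m)=\iint\Ang_g\,dm\,dm$.
\end{enumerate}
\end{thm}

The parameter $\hbar$ is an amount of flux. Roughly speaking, we count the winding of each flow line around all the others except for a tube of flux $\hbar$ surrounding it. A spectral invariant corrects for the choice of tube, up to an error $O(\hbar)$. This gives Theorem \ref{thm:explicit}, and with it the real part of $\Hbar$. For the class of $\Hbar$ in $\cR/\R$, we spread the atomic leaves into tubes. The result depends on choices, and we eliminate this dependence by comparing two different rescalings of the spread measure.

\begin{rem}
We record the limits of these results.
\begin{enumerate}
\item Uniqueness fails in the presence of atoms: adding to $\Hbar$ the sum of the squared fluxes of the atomic leaves preserves all three properties.
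\item If $\Lambda$ has no atoms, then $\Hreg$ is canonical. Otherwise it depends on framings of the atomic leaves, which we choose once and for all in Section \ref{sec:framings}. The definition of $\Hbar$ also uses a linear retraction $\cK\to\R$.
\item Without full support we obtain values in $\cK$ only, not in $\cR$. We do not treat rest points or isolated atomic leaves.
\end{enumerate}
\end{rem}

\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} collects background material. Section \ref{sec:planar} regularizes winding numbers in the plane, and Section \ref{sec:helicity} uses this to prove Theorem \ref{thm:explicit}. Section \ref{sec:null} studies infinite products in $\cR$. Section \ref{sec:spread} proves Theorem \ref{thm:universal}, and Section \ref{sec:flows} deduces Theorem \ref{thm:flows}.

\medskip
\noindent\textbf{Convention:} Homeomorphisms and codimension-zero embeddings preserve orientation. Angles are measured in turns, so that they lie in $S^1=\R/\Z$. We write $\D$ for the closed unit disc and $B_\rho$ for the open disc of radius $\rho$ about $0$.

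\section{Preliminaries}\label{sec:prelim}

\subsection{Area-preserving homeomorphisms}

A finite measure on a compact surface is \emph{good} if it has full support, has no atoms and vanishes on the boundary. By the Oxtoby--Ulam theorem \cite{OU,Fat}, two good measures of equal mass on a compact connected surface are related by a homeomorphism that fixes the boundary pointwise. Suppose that $g$ is a homeomorphism of a finite union of closed discs that fixes the boundary and preserves a good measure $m$. Extending $g$ by the identity over a collar, we obtain a class $\Cal_m(g)\in\cR$.

We use two further results of \cite{ES}.
\begin{enumerate}[label=(ES\arabic*),leftmargin=*]
\item\label{ES1} A Hamiltonian homeomorphism is a product of Hamiltonian homeomorphisms supported in small discs, and the isomorphism class of $\Omega\#\cP$ depends on the isotopy only through its endpoint \cite[Proposition 2.1, Lemma 5.7]{ES}. The proofs take place inside the plug, so they apply to any $\Omega$. Inserting a plug therefore amounts to inserting finitely many plugs over small discs, with the same total Calabi invariant.
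\item\label{ES2} Every $C^0$ Hamiltonian structure, exact or not, has the form $\omega\#\cP$ with $\omega$ smooth, and $\Cal(\cP)$ modulo $\R$ is an isomorphism invariant \cite[Theorems 6.1 and 6.11]{ES}. We denote it by $\ob(\Omega)\in\cR/\R$. The plug can be placed away from a given plug \cite[Remarks 5.6 and 6.5]{ES}, so $\ob(\Omega\#\cP')=\ob(\Omega)+\Cal(\cP')$ modulo $\R$.
\end{enumerate}
We also use the Schoenflies theorem and the relative approximation of surface homeomorphisms by diffeomorphisms \cite{Mun}.

\subsection{Boxes and sections}\label{sec:boxes}

A \emph{box} for $\Omega$ is an open set $U\subset Y$ with coordinates $(t,z_U):U\to(-1,1)\times D_U$. Here $D_U\subset B_{1/4}$ is an open topological disc, the oriented plaques are the lines $z_U=\mathrm{const}$, and the measure $m_U$ induced by $\Lambda$ on $D_U$ is finite. A \emph{test set} is a relatively compact Borel subset of an open transversal whose frontier contains no atom. Test sets are stable under finite unions, differences and holonomy.

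A \emph{section} is a finite disjoint union $\Sigma$ of closed discs with null boundaries, each lying in a slice $\{t=\mathrm{const}\}$ of a box, such that the interior of $\Sigma$ meets every half-leaf. To construct one, cover $Y$ by small boxes and, in each box in turn, cover the transverse direction by small discs placed at heights that avoid the earlier discs; compare \cite[Lemma 6.6]{ES}. In this way $\Sigma$ can be made to cut the leaves into arbitrarily short arcs and to avoid any finite number of given sections.

For $y\in\Sigma$, let $\ell_y$ be the arc of leaf from $y$ to its first return $R(y)$. The map $R$ is a bijection preserving $\Lambda$. By compactness, $\Sigma$ has a finite partition into test sets on each of which $R$ agrees with a holonomy map defined near the closure of that set. We call these sets \emph{branches}. We say that $\Omega$ is \emph{exact} if
\begin{equation}\label{eq:exact}
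\int_\Sigma\operatorname{var}_{\ell_y}(f)\,d\Lambda(y)=0\qquad\text{for every continuous }f:Y\to S^1,
\end{equation}
where $\operatorname{var}$ is the increment of a real lift of $f$. The integral does not depend on $\Sigma$.

\subsection{Spectral invariants in the cylinder}

On the cylinder $S^1\times\R$ with coordinates $(\theta,p)$, let $\lambda_\hbar=(p-\hbar)\,d\theta$. A \emph{brane} is a smooth embedded essential circle $L$ together with a primitive $f_L$ of $\lambda_\hbar|_L$. Every such circle is Hamiltonian isotopic to $L_0=\{p=\hbar\}$, which we equip with the primitive $0$. It therefore has a generating function quadratic at infinity.

Let $c(L,L')$ be Viterbo's minimax value of the fundamental class for the difference of generating functions of $L$ and $L'$. It has the following properties; see \cite{Vit92} and \cite[Sections 4--5]{VitS}.
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
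\item\label{V1} $c(L,L')=f_L(w)-f_{L'}(w)$ for some $w\in L\cap L'$.
\item\label{V2} $c(L,L'')\le c(L,L')+c(L',L'')$.
\item\label{V3} $c$ is unchanged when both branes, with their primitives, are transported by a Hamiltonian diffeomorphism. The same holds for exact symplectomorphisms preserving the ends, since these agree with Hamiltonian diffeomorphisms on compact sets.
\item\label{V4} If $(L_s,f_s)_{s\in[0,1]}$ is a smooth family of branes parametrized by $\iota_s$, then the values of $c(L_s,L')$ at $s=0$ and $s=1$ differ by at most $\max|\partial_s(f_s\circ\iota_s)-\lambda_\hbar(\partial_s\iota_s)|$. This is the usual bound by the generating Hamiltonian.
\end{enumerate}

\section{Regularized winding numbers}\label{sec:planar}

In this section we regularize the average winding of a homeomorphism around a point, with respect to an arbitrary measure. Until Section \ref{sec:transversal}, the constants in $O(\hbar)$ are universal unless stated otherwise.

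Let $\G$ be the group of homeomorphisms of $\D$ that fix $0$ and a neighborhood of $\partial\D$, with the uniform topology. For $g\in\G$, let $u_g:\D\setminus\{0\}\to\R$ be the lift of $\arg g(w)-\arg w$ that vanishes near $\partial\D$. Then $u_{gg'}=u_g\circ g'+u_{g'}$. If $g$ is the identity near $0$, we extend $u_g$ to $0$ by continuity. Let $\mathcal M$ be the space of finite measures $m$ on $\D$ with $m(\{0\})<\hbar$, with the weak topology.

\begin{prop}\label{prop:I}
There is a function $I=I_\hbar:\G\times\mathcal M\to\R$ with the following properties.
\begin{enumerate}
\item $I$ is locally bounded and upper semicontinuous.
\item $I(gg',m)=I(g,g'_*m)+I(g',m)+O(\hbar)$.
\item Suppose that $g=g'$, $m=m'$ and $u_g-u_{g'}=n$ on $B=B_{\rho_0}$. Then
\[
I(g,m)-I(g',m')=\int_{\D\setminus B}(u_g\,dm-u_{g'}\,dm')+n\,(m(B)-\hbar)+O(\hbar),
\]
provided that $m(B_\rho)>\hbar$. Here $\rho>0$ depends only on $\rho_0$ and on a modulus of continuity of $g^{\pm1}$.
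\item If $g$ lies in a $C^1$-compact set of diffeomorphisms, then $I(g,m)=\int_{\D\setminus\{0\}}u_g\,dm+O(\hbar)$, with a constant depending only on that set.
\end{enumerate}
\end{prop}

\subsection{A one-sided spectral bound}

\begin{lem}\label{lem:bound}
If a brane $L$ lies in $\{p\ge0\}$, then $c(L,L_0)+c(L_0,L)\le\hbar$.
\end{lem}

\begin{proof}
Let $S(\theta,\xi)$ be a generating function of $L$ over $L_0$ that equals a nondegenerate quadratic form in $\xi$ outside a compact set. For $s\in S^1$ put
\[
F_s(\theta,\xi,\xi')=S(\theta+s,\xi')-S(\theta,\xi).
\]
We use $\Z/2$ homology relative to a very low sublevel set. By the K\"unneth formula, $c(L,L_0)+c(L_0,L)$ is the minimax value of $F$ for the fundamental class of the $(s,\theta)$-torus.

At a critical point of $F_s$, the derivative $\partial_sF$ is a value of $p-\hbar$ on $L$, so it is at least $-\hbar$. Fix $a>\hbar$. The function $\partial_sF$ is bounded, and $|\nabla F_s|$ is bounded away from zero on $\{\partial_sF+a\le0\}$. Hence, for large $K$, the function $F+as$ decreases along the vector field $-\partial_s-K\nabla F_s$.

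Since $L$ is embedded, the only critical value of $F_0=F_1$ is $0$. Given $\varepsilon>0$, we can therefore represent the fundamental class of the $\theta$-circle by a cycle $\zeta$ in $\{F_1<\varepsilon\}$. Flow $\zeta$ from $s=1$ to $s=0$. It sweeps out a chain in $\{F<a+\varepsilon\}$ and ends in a cycle $\zeta'$ homologous to $\zeta$. As $F_0$ has no positive critical values, $\zeta'-\zeta$ bounds in $\{F_0<a+\varepsilon\}$. The two chains together form a cycle in $\{F<a+\varepsilon\}$. It meets the slice $s=1/2$ in the fundamental class of the circle, so it represents the fundamental class of the torus. Now let $a\to\hbar$ and $\varepsilon\to0$.
\end{proof}

Together with \ref{V2}, the lemma shows that branes in $\{p\ge0\}$ satisfy
\begin{equation}\label{eq:add}
c(L,L'')=c(L,L')+c(L',L'')+O(\hbar).
\end{equation}

\subsection{Regular pairs}

Call $(g,\omega)$ \emph{regular} if $g\in\G$ is a diffeomorphism equal to the identity near $0$, and $\omega=v(\theta,r)\,dr\wedge d\theta$ in polar coordinates, with $v$ smooth and positive on $S^1\times[0,1]$. Regular pairs are dense in $\G\times\mathcal M$. Extend $g$ by the identity, and extend $v$ positively so that $v=1$ for large $r$; this choice will play no role. Set
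\[
\Psi_\omega(\theta,r)=\Big(\theta,\int_0^rv(\theta,r')\,dr'\Big),\qquad G=\Psi_{g_*\omega}\circ g\circ\Psi_\omega^{-1}.
\]
Then $G$ is a symplectomorphism of $\{p\ge0\}$ equal to the identity near $p=0$, and we extend it by the identity to the whole cylinder. We have $\theta\circ G=\theta+u$, where $u=u_g\circ\Psi_\omega^{-1}$. Moreover
\[
G^*(p\,d\theta)-p\,d\theta=dA
\]
for a unique function $A$ vanishing near $p=0$. We let $G$ act on branes by $f_{GL}\circ G=f_L+A-\hbar u$. This action is compatible with composition. Define
\[
I^0(g,\omega)=\int_\D u_g\,\omega+c(GL_0,L_0).
\]
For example, if $g$ is a twist and $\omega$ is rotation invariant, then $I^0$ is the integral of $u_g$ outside the central disc of area $\hbar$.

\begin{lem}\label{lem:regular}
The following hold for regular pairs.
\begin{enumerate}[label=(\alph*)]
\item $I^0(gg',\omega)=I^0(g,g'_*\omega)+I^0(g',\omega)+O(\hbar)$.
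\item If $|u_g|<1/4$, then $I^0(g,\omega)=\int u_g\,\omega+O(\hbar)$.
\item If $g=\mathrm{id}$ outside $B_\rho$ and $\omega(B_\rho)<\hbar$, then $I^0(g,\omega)=O(\hbar)$.
\item If $g=\mathrm{id}$ on $B_\rho$ and $\omega(B_\rho)>\hbar$, then $I^0(g,\omega)=\int u_g\,\omega-\hbar\,u_g(0)+O(\hbar)$.
\item If $g=\mathrm{id}$ outside $B_\rho$, $\omega=\omega'$ on $B_\rho$ and $\omega(B_\rho)>\hbar$, then $I^0(g,\omega)=I^0(g,\omega')+O(\hbar)$.
\item $|I^0(g,\omega)-I^0(g,\omega')|\le K(g)\|\omega-\omega'\|$, where $\|\cdot\|$ is the total variation norm.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:add} and \ref{V3}. The graph of a non-negative function of $\theta$ with mean $\hbar$ is a brane in $\{p\ge0\}$, and we give it a primitive bounded by $\hbar$. For any two such graphs, \eqref{eq:add}, \ref{V1} and \ref{V3} give
\[
c(GL_0,L_0)=c(GL,L')+O(\hbar).
\]
We prove (b)--(e) by choosing the graphs well.

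For (b), take functions supported in $|\theta|<1/8$ and in $|\theta-1/2|<1/8$. Then $GL\cap L'$ lies in $\{p=0\}$, where $A=u=0$. So $c(GL,L')=O(\hbar)$ by \ref{V1}.

For (c), take $L=L'$ above the curve $\Psi_\omega(\partial B_\rho)$. In that region $G$ is a translation along the fibers by the difference of two positive functions of mean less than $\hbar$. So $u=0$ there, and $A$ is a function of $\theta$ with oscillation at most $\hbar$. Writing $\theta'=\theta+u$, we have $u\,dp\wedge d\theta=d(up\,d\theta-A\,d\theta')$. By Stokes' theorem the mean of $A$ in that region is $-\int u_g\,\omega$. Now apply \ref{V1}.

For (d) and (e), take $L=L'$ between $\{p=0\}$ and $\Psi_\omega(\partial B_\rho)$. In case (d), $G=\mathrm{id}$ and $A=0$ in this region. In case (e), the brane $GL$ is the same for $\omega$ and for $\omega'$.

For (f), put $A_\omega=A\circ\Psi_\omega$. Then $A_\omega(w)$ is the integral of $\Psi_{g_*\omega}^*(p\,d\theta)$ over the curve $C=g([0,w])$. Thus $A_\omega(w)=\int n_C\,g_*\omega$, where $n_C(y)$ is the signed number of crossings of $C$ with the outward radial half-line from $y$. In the coordinates $(\theta,r)$, the curve $C$ splits into a number of short arcs bounded in terms of $g$, each of them a graph over some line. Each arc contributes a bounded amount to $n_C$. So $A_\omega$ is linear in $\omega$, and $|A_\omega|\le K(g)\|\omega\|$ also for signed $\omega$.

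Now interpolate linearly from $\omega$ to $\omega'$ and parametrize $G_sL_0$ by $G_s|_{L_0}$. The terms coming from the motion of the point $\Psi_{\omega_s}^{-1}(\theta,\hbar)$ cancel in the expression in \ref{V4}, which is therefore a value of $A_{\omega'-\omega}$. Since $u_g$ is bounded, (f) follows.
\end{proof}

\subsection{Homeomorphisms and arbitrary measures}

\begin{lem}\label{lem:small}
Given $\rho$ and $m_0$, there is $\delta>0$ with the following property. If $(k,\omega)$ is regular, $k$ moves points by less than $\delta$, $\omega(B_\rho)<\hbar$ and $\omega(\D)<m_0$, then $I^0(k,\omega)=O(\hbar)$.
\end{lem}

\begin{proof}
By the local deformation theorem of Edwards and Kirby \cite{EK}, followed by smoothing, there is a diffeomorphism $k_1$ that equals $k$ outside $B_\rho$, equals the identity on $B_{\rho/8}$, and is as close to the identity as we wish when $\delta$ is small. We arrange that $|u_{k_1}|<\min(1/4,\hbar/m_0)$. Write $k=k_1k_2$. Apply Lemma \ref{lem:regular}(a), then (b) to $k_1$ and (c) to $k_2$.
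\end{proof}

\begin{lem}\label{lem:osc}
Every $(g,m)\in\G\times\mathcal M$ has a neighborhood in which the values of $I^0$ on regular pairs differ by $O(\hbar)$.
\end{lem}

\begin{proof}
Since $m(\{0\})<\hbar$, there are $\rho$ and $m_0$ such that, for all $(g',\omega)$ near $(g,m)$, both $\omega$ and $g'_*\omega$ satisfy the hypotheses of Lemma \ref{lem:small}. Let $\delta$ be given by that lemma, and fix a regular $g_1$ very close to $g$. For $g'$ near $g$, the map $g'g_1^{-1}$ moves points by less than $\delta$. Hence $I^0(g',\omega)=I^0(g_1,\omega)+O(\hbar)$.

It remains to compare $I^0(g_1,\omega_1)$ and $I^0(g_1,\omega_2)$ for $\omega_1,\omega_2$ near $m$. Cut $\D$ along $m$-null circles and radial segments into a central disc and finitely many sectors. Choose these cells so that they and their images under $g_1$ have diameter less than $\delta$. The masses of each cell for $\omega_1$ and $\omega_2$ are as close as we wish. Rescale $\omega_1$ on each cell and modify it in a very thin neighborhood of the cell boundaries and of $0$. This gives a regular form $\omega_3$ that agrees with $\omega_2$ near the cell boundaries and near $0$, gives each cell the same mass as $\omega_2$, and has $\|\omega_3-\omega_1\|$ as small as we wish. By Lemma \ref{lem:regular}(f), we may assume $|I^0(g_1,\omega_3)-I^0(g_1,\omega_1)|\le\hbar$.

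Moser's theorem gives a regular $k$ that preserves every cell and satisfies $k_*\omega_3=\omega_2$. Applying Lemma \ref{lem:regular}(a) to $g_1k=(g_1kg_1^{-1})g_1$, we get
\[
I^0(g_1,\omega_2)+I^0(k,\omega_3)=I^0(g_1kg_1^{-1},g_{1*}\omega_3)+I^0(g_1,\omega_3)+O(\hbar).
\]
The two terms involving $k$ are $O(\hbar)$ by Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:I}]
Let $I(g,m)$ be the upper limit of $I^0$ over regular pairs tending to $(g,m)$. By Lemma \ref{lem:osc}, property (1) holds, and any approximating sequence computes $I$ up to $O(\hbar)$. Property (2) follows from Lemma \ref{lem:regular}(a). Part (d) of that lemma passes to the limit, since we can use approximations equal to the identity on a slightly smaller disc. So does part (e), for maps compactly supported in the disc in question.

For (3), the Schoenflies theorem gives $g_1\in\G$ that is compactly supported in $B$ and agrees with $g$ on a smaller disc. Then $k=gg_1^{-1}$ is the identity on a disc $B_{\rho_1}$. Choose $\rho$ with $g_1(B_\rho)\subset B_{\rho_1}$. All these radii depend only on $\rho_0$ and the moduli of continuity. By (2) and (d),
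\[
I(g,m)=I(g_1,m)+\int(u_g-u_{g_1})\,dm-\hbar\,u_k(0)+O(\hbar).
\]
The same formula holds for $(g',m')$ with the same $g_1$, and $I(g_1,m)=I(g_1,m')+O(\hbar)$ by (e). Subtracting gives (3).

For (4), recall that the group of diffeomorphisms in $\G$ is connected, by Smale's theorem. So $g$ is a product of a bounded number of diffeomorphisms $k\in\G$ that are $C^1$-close to the identity. Cutting off $k(w)-w$ near $0$ approximates $k$ by regular maps with $|u|<1/4$. Lemma \ref{lem:regular}(b) then gives (4) for $k$, and (2) gives it for $g$.
\end{proof}

\subsection{Changes of transverse coordinates}\label{sec:transversal}

Let $E$ be a closed disc with a finite measure $m$ whose support has no isolated point in the interior of $E$. We cap the atoms of $m$ by writing
\[
m=m^\hbar+\sum_y e(y)\,\delta_y,\qquad e(y)=\max\big(m(\{y\})-\hbar/2,\;0\big).
\]
The sum is finite. An open subset of the interior that meets $\supp m$ contains either some non-atomic mass or at least three atoms. So its $m^\hbar$-mass exceeds $\hbar$ for all small $\hbar$.

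Let $z,z':E\to B_{1/4}$ be embeddings. The function $\arg(z'(y)-z'(x))-\arg(z(y)-z(x))$ on pairs of distinct points has a continuous real lift $u(x,y)$. It is symmetric, and unique up to adding an integer. We now regularize $\int_Eu(x,y)\,dm^\hbar(y)$.

Extend $z'\circ z^{-1}$ to a homeomorphism $\psi$ of $\D$ equal to the identity near $\partial\D$. Fix a smooth family of diffeomorphisms $\tau_a$, $|a|\le1/4$, equal to the identity near $\partial\D$ and to translation by $a$ on $B_{1/2}$. For $x\in E$ put
\[
g_x=\tau_{z'(x)}^{-1}\circ\psi\circ\tau_{z(x)}\in\G,\qquad m_x=(z-z(x))_*m^\hbar\in\mathcal M .
\]
Then $u_{g_x}(z(y)-z(x))=u(x,y)+n$ for a fixed integer $n$. Define
\begin{equation}\label{eq:r}
r(x)=I(g_x,m_x)-n\,m^\hbar(E).
\end{equation}
For each $\hbar$, this is a bounded Borel function of $x$, by Proposition \ref{prop:I}(1). From now on the constants in $O(\hbar)$ may depend on the data.

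\begin{lem}\label{lem:r}
The following hold up to $O(\hbar)$ as $\hbar\to0$, uniformly for $x\in\supp m$ in a compact subset of the interior of the discs involved.
\begin{enumerate}[label=(\roman*)]
\item $r$ does not depend on $\psi$, and adding an integer $j$ to $u$ adds $j\,m^\hbar(E)$ to $r$.
\item Replacing $E$ by a smaller closed disc $E'$ subtracts $\int_{E\setminus E'}u(x,y)\,dm^\hbar(y)$ from $r(x)$.
\item For three embeddings $z,z',z''$, with lifts $u$ that add up, the functions $r$ add up.
\item If $\psi$ is a diffeomorphism and $m$ has no atoms, then $r(x)=\int_Eu(x,y)\,dm(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{prop:I}(3). The radius $\rho$ can be chosen independently of $x$. By compactness and the observation above, $m_x(B_\rho)>\hbar$ for all the points $x$ in question once $\hbar$ is small. Part (iii) is Proposition \ref{prop:I}(2), because the maps $g_x$ compose when the maps $\psi$ do. Part (iv) is Proposition \ref{prop:I}(4).
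\end{proof}

\section{Helicity of measured foliations}\label{sec:helicity}

In this section we prove Theorem \ref{thm:explicit}. In the smooth case, each box carries a Biot--Savart primitive of $\omega$ that vanishes along the leaves. Helicity can then be computed from the functions that relate these local primitives. We first describe these functions formally and then regularize their integrals.

\subsection{Primitives}

For a box $U$, put $\theta_U(x,y)=\arg(y-z_U(x))$, where $x\in U$ and $y\in D_U\setminus\{z_U(x)\}$. Let $V$ be a second box. Every point of $U\cap V$ lies in a small box $W\subset U\cap V$ whose plaques are parametrized by the interior of a closed transversal disc $E$, which embeds in both $D_U$ and $D_V$. Let $m$ be the transverse measure on $E$.

A \emph{determination} over $W$ is a quadruple $s=(u,a_U,a_V,b)$, where
\begin{itemize}
\item $u$ is a lift of $\theta_V-\theta_U$ on pairs of distinct points of $E$;
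\item $a_U(x,y)$ is a real lift of $\theta_U$, defined for $x\in\operatorname{int}E$ and $y\in D_U\setminus E$, which is continuous in $x$, Borel in $y$, and bounded when $x$ stays in a compact set;
\item $a_V$ is a lift of $\theta_V$ of the same kind, and $b\in\R$.
\end{itemize}
It stands for the possibly divergent expression
\begin{equation}\label{eq:S}
S(x)=\int_Eu(x,y)\,dm(y)+F(x),\qquad F(x)=b+\int_{D_V\setminus E}a_V\,dm_V-\int_{D_U\setminus E}a_U\,dm_U .
\end{equation}
The integrands of two determinations differ by bounded integer-valued functions of $y$ alone. So the difference of their expressions \eqref{eq:S} is a well-defined real number. We identify two determinations when this number is zero.

To restrict a determination to a smaller disc $E'$, choose $a_U$ on $E\setminus E'$ and put $a_V=a_U+u$ there. In this way we obtain a locally constant sheaf $\cT_{UV}$ of $\R$-torsors on $U\cap V$. Adding the expressions \eqref{eq:S} defines an associative addition $\cT_{UV}\times\cT_{VV'}\to\cT_{UV'}$.

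\begin{definition}
A \emph{primitive} of $\Omega$ is a finite cover of $Y$ by boxes $U_i$, together with sections $s_{ij}$ of $\cT_{U_iU_j}$ over $U_i\cap U_j$ such that $s_{ij}+s_{jk}=s_{ik}$.
\end{definition}

Any box $V$ can be added to a primitive. Indeed, the local families of sections $s_i$ of $\cT_{U_iV}$ with $s_{ij}+s_j=s_i$ form a locally constant $\R$-torsor over $V$. It has a global section because $V$ is simply connected.

\begin{lem}\label{lem:primitive}
Every exact measured foliation has a primitive.
\end{lem}

\begin{proof}
Choose a fine open cover by sets $O_a$, each contained in a box $U_a$, and a determination $s_{ab}$ over a box containing $O_a\cap O_b$. The locally constant functions $s_{ab}+s_{bc}-s_{ac}$ form a \v Cech cocycle. Its class $\kappa\in H^2(Y;\R)$ does not depend on the choices, and the construction commutes with restriction to open sets. If $\kappa=0$, we can refine the cover and change the $s_{ab}$ by locally constant functions so that they form a cocycle. Adding boxes that cover $Y$, as above, and discarding the $O_a$ then gives a primitive.

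We show that $\kappa$ vanishes on every integral $2$-cycle $\sigma$. Fix a section $\Sigma$. It has a neighborhood that is a disjoint union of balls, so we may assume that $\sigma$ lies in $Y\setminus\Sigma$. Compute $\kappa(\sigma)$ with boxes in $Y\setminus\Sigma$ and with $b=0$ in every determination. The result is a finite sum of integrals over the discs $D_{U_a}$ of bounded integer-valued functions, and these functions do not depend on the transverse measure. On $Y\setminus\Sigma$, the measure $\Lambda$ is the integral over $y\in\Sigma$ of the unit masses on the arcs $\ell_y$. Hence
\[
\kappa(\sigma)=\int_\Sigma\kappa_y(\sigma)\,d\Lambda(y),
\]
where $\kappa_y$ is the class obtained from the unit mass on $\ell_y$.

For that measure, let $\vartheta_a$ be the sum of the angle functions $\theta_{U_a}$ of the plaques of $\ell_y$. It is a circle-valued function on $O_a\setminus\ell_y$ of degree one around $\ell_y$. The expressions \eqref{eq:S} are real lifts of $\vartheta_b-\vartheta_a$ off $\ell_y$, and the coboundary of such lifts is the usual \v Cech representative of the class dual to $\ell_y$. So $\kappa_y(\sigma)$ is the intersection number $\sigma\cdot\ell_y$, up to a universal sign. Finally, the class in $H^1(Y,\Sigma;\Z)$ dual to $\sigma$ is represented by a map $f:(Y,\Sigma)\to(S^1,0)$ with $\operatorname{var}_{\ell_y}(f)=\sigma\cdot\ell_y$. Thus $\kappa(\sigma)=0$ by \eqref{eq:exact}.
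\end{proof}

\subsection{Framings of atomic leaves}\label{sec:framings}

Let $\gamma$ be an atomic leaf, and let $g$ be its holonomy germ on a transversal. A \emph{framing} of $\gamma$ is a lift $\tilde g$ of $g$ to the universal cover of the punctured transversal. It allows us to transport this cover consistently around $\gamma$. Two framings differ by a power of the deck transformation $\Delta$.

\begin{lem}\label{lem:framing}
If $\gamma$ is not isolated, then every automorphism of the germ of $\Omega$ along $\gamma$ preserves every framing.
\end{lem}

\begin{proof}
An automorphism induces a measure-preserving germ $h$ that commutes with $g$. Hence $\tilde h\tilde g\tilde h^{-1}=\tilde g\Delta^n$ for some $n$, and we must show that $n=0$.

Identify the transversal with $\D$, and let $m$ be the transverse measure with the atom at $0$ removed. By hypothesis, every neighborhood of $0$ has positive mass. Extend the two germs to elements $g,h\in\G$. For $k\in\G$ put
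\[
\varrho(k)=\big(I_\hbar(k,m)-I_{2\hbar}(k,m)\big)/\hbar .
\]
Fix $N\ge1$ and let $\hbar$ be small in terms of $N$. By Proposition \ref{prop:I}(3), changing $m$ away from $0$ changes $\varrho$ by $O(1)$. The maps $g^N$ and $h$ preserve $m$ near $0$. So Proposition \ref{prop:I}(2) shows that $\varrho(hg^N)$ and $\varrho(g^Nh)$ both equal $\varrho(h)+\varrho(g^N)+O(1)$.

On the other hand, $hg^N=g^Nh$ near $0$, and the functions $u$ of these two maps differ there by $nN$. Proposition \ref{prop:I}(3) gives $\varrho(hg^N)-\varrho(g^Nh)=nN+O(1)$. All the constants here are universal. Hence $nN$ is bounded independently of $N$, and $n=0$.
\end{proof}

We choose a framing for one representative of each isomorphism class of germs along non-isolated atomic leaves. By Lemma \ref{lem:framing}, this frames all such leaves, in such a way that every isomorphism preserves the framings.

For the rest of this section, $\Omega$ is exact and has no isolated atomic leaves. For each box $U$ and each atom $y\in D_U$, choose a real lift $\tilde\theta_U$ of $\theta_U(y,\cdot)$ to the universal cover provided by the framing. Given a lift $u$ of $\theta_V-\theta_U$, we define its diagonal value at $y$ to be the integer
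\[
u(y,y)=u(y,\cdot)-\tilde\theta_V+\tilde\theta_U .
\]
These values are constant along plaques and add up when the lifts $u$ do. Adding an integer to $u$ adds the same integer to $u(y,y)$.

\subsection{The formula}

A \emph{charge} on an open set is a finitely additive $\cK$-valued function on the test sets in it that is invariant under sliding along leaves inside the open set. We attach a charge to each section of $\cT_{UV}$ by regularizing $\int_TS\,dm$.

Let $s$ be a determination and let $T$ be a test set with closure in $\operatorname{int}E$. Let $m^\hbar$, $e$ and $r$ be as in Section \ref{sec:transversal}, with $z=z_U$ and $z'=z_V$. For an atom $y\in E$, put
\[
r_T(y)=\begin{cases}r(y)-\int_{E\setminus T}u(y,x)\,dm^\hbar(x)&\text{if }y\in T,\\[2pt] \int_Tu(y,x)\,dm^\hbar(x)&\text{if }y\notin T.\end{cases}
\]
The integrands are bounded, because $y$ is not on the frontier of $T$. Let $\nu_s(T)\in\cK$ be the class of the function
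\begin{equation}\label{eq:nu}
\hbar\longmapsto\int_T(F+r)\,dm+\sum_{y\in E}e(y)\,r_T(y)+\sum_{x\in T,\;y\in E}e(x)\,e(y)\,u(x,y).
\end{equation}

\begin{lem}
Formula \eqref{eq:nu} attaches a charge $\nu_s$ to every section $s$ of $\cT_{UV}$. These charges satisfy $\nu_{s+s'}=\nu_s+\nu_{s'}$, and $\nu_{s+b}=\nu_s+b\Lambda$ for $b\in\R$.
\end{lem}

\begin{proof}
The expression \eqref{eq:nu} is additive in $T$. By Lemma \ref{lem:r}(i), adding $1$ to $u$ changes it by
\[
m(T)\,m^\hbar(E)+e(E)\,m^\hbar(T)+e(T)\,e(E)+O(\hbar)=m(T)\,m(E)+O(\hbar),
\]
where $e(T)=\sum_{y\in T}e(y)$. Changes of $a_U$, $a_V$ and $b$ add a constant to $F$. So two determinations with difference $b$ give values of $\nu$ that differ by $b\,m(T)$.

By Lemma \ref{lem:r}(ii), shrinking $E$ to $E'$ transfers the convergent integral $\int_T\int_{E\setminus E'}u\,dm\,dm$ to the term $\int_TF\,dm$, and changes nothing else up to $O(\hbar)$. Hence $\nu_s(T)$ depends only on the section $s$ near $\overline T$. We define $\nu_s$ on larger test sets by cutting them into small ones. It is invariant under sliding, since \eqref{eq:nu} involves only plaques. Additivity in $s$ follows from Lemma \ref{lem:r}(iii).
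\end{proof}

Choose a primitive $(U_i,s_{ij})$. Choose a section $\Sigma$ and a partition of it into test sets $\Sigma_i$, such that the union of the arcs $\ell_y$ with $y\in\Sigma_i$ has closure in $U_i$. We say that these arcs have \emph{label} $i$. The set $T_{ij}=R(\Sigma_i)\cap\Sigma_j$ consists of the points where a leaf passes from label $i$ to label $j$. We define
\begin{equation}\label{eq:H}
\Hreg(\Omega)=\sum_{i,j}\nu_{s_{ij}}(T_{ij})\in\cK .
\end{equation}

\begin{prop}\label{prop:welldefined}
$\Hreg(\Omega)$ does not depend on the labelled section, on the lifts $\tilde\theta_U$, or on the primitive.
\end{prop}

\begin{proof}
\emph{Step 1 (the labelled section).} If we enlarge $\Sigma$ and let the shorter arcs inherit their labels, then \eqref{eq:H} is unchanged, since $s_{ii}=0$. Any two sections are disjoint from a third. It is therefore enough to compare two labellings of one section. Let $T$ be the set of initial points of the arcs with first label $i$ and second label $i'$. Because $s_{i'j'}-s_{ij}=s_{jj'}-s_{ii'}$, the difference of the two values of \eqref{eq:H} is the sum over $(i,i')$ of $\nu_{s_{ii'}}(T)-\nu_{s_{ii'}}(R(T))$. Each term vanishes, as these arcs lie in $U_i\cap U_{i'}$.

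\emph{Step 2 (the lifts).} If $\chi_i$ is a charge on $U_i$ for each $i$, then
\begin{equation}\label{eq:cob}
\sum_{i,j}(\chi_i-\chi_j)(T_{ij})=\sum_i\big(\chi_i(R(\Sigma_i))-\chi_i(\Sigma_i)\big)=0 .
\end{equation}
Adding integers $n_i(y)$ to the lifts $\tilde\theta_{U_i}$ changes $\nu_{s_{ij}}$ by $\chi_i-\chi_j$, where $\chi_i(T)=\sum_{y\in T}n_i(y)e(y)^2$. So it does not change \eqref{eq:H}.

\emph{Step 3 (the primitive).} Adding boxes does not change \eqref{eq:H}, since we need not use the new labels. So we may assume that two given primitives have the same boxes. They then differ by a locally constant real $1$-cocycle $b_{ij}$, and the two values of \eqref{eq:H} differ by $\sum\int_{T_{ij}}b_{ij}\,d\Lambda$. Coboundaries contribute nothing, by \eqref{eq:cob}. Modulo coboundaries, $b_{ij}$ is a real linear combination of cocycles $f_i-f_j$, where the $f_i$ are real lifts over $U_i$ of a map $f:Y\to S^1$. Such a cocycle contributes the integral in \eqref{eq:exact}, which is zero.
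\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

\emph{Step 1 (Invariance).} An isomorphism transports boxes, primitives and sections, and it preserves the framings. Invariance therefore follows from Proposition \ref{prop:welldefined}.

\medskip
\emph{Step 2 (Extension).} Suppose that $\mathcal F$ is smooth and $\Lambda$ has no atoms, and use smooth boxes. The expressions \eqref{eq:S} of a primitive are then convergent integrals $S_{ij}$. By Lemma \ref{lem:r}(iv),
\[
\Hreg(\Omega)=\sum_{i,j}\int_{T_{ij}}S_{ij}\,d\Lambda\in\R .
\]
Now let $\Lambda$ be given by a smooth form $\omega$. The $1$-form $\alpha_i=\int d_x\theta_{U_i}(x,y)\,dm_{U_i}(y)$ is a primitive of $\omega$ on $U_i$ that vanishes along the leaves. Differentiating \eqref{eq:S} gives $dS_{ij}=\alpha_j-\alpha_i$. Using a partition of unity, write $S_{ij}=f_i-f_j$ with $f_i$ smooth on $U_i$. Then the forms $\alpha_i+df_i$ patch to a global primitive $\alpha$ of $\omega$, and
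\[
\int_Y\alpha\wedge\omega=\int_\Sigma\Big(\int_{\ell_y}\alpha\Big)d\Lambda(y)=\sum_i\int_{\Sigma_i}(f_i\circ R-f_i)\,d\Lambda=\sum_{i,j}\int_{T_{ij}}S_{ij}\,d\Lambda .
\]

\medskip
\emph{Step 3 (definition of $\Phi$).} Let $(g,m)$ be a generalized plug over a disc $D\subset B_{1/4}$. Choose closed discs $D_0\subset\operatorname{int}E$ and $E\subset D$, with $g$ supported in the interior of $D_0$. Let $r$ be given by \eqref{eq:r} with $z=\mathrm{id}$, $z'=g$ and $u=\Ang_g$. Define $\Phi(g,m)\in\cK$ to be the class of $\int_{D_0}r\,dm$.

For $x\notin D_0$, the function $\arg(y-x)$ has a real lift $a$ on $D_0$, and $\Ang_g(x,y)=a(g(y))-a(y)$ there. Since $g$ preserves $m$,
\begin{equation}\label{eq:zero}
\int_{D_0}\Ang_g(x,y)\,dm(y)=0\qquad\text{for }x\notin D_0 .
\end{equation}
By \eqref{eq:zero}, the symmetry of $\Ang_g$ and Lemma \ref{lem:r}(ii), the element $\Phi(g,m)$ is unchanged when $E$ or $D_0$ is enlarged. It is additive in $g$ by Lemma \ref{lem:r}(iii). For diffeomorphisms it equals $\iint\Ang_g\,dm\,dm$, by Lemma \ref{lem:r}(iv). Taking $D=B_{1/4}$ with Lebesgue measure, we obtain a homomorphism $\Phi:\cR\to\cK$.

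\medskip
\emph{Step 4 (generalized plugs).} Let $\Omega'$ be obtained by inserting $(g,m)$ in a box $U_0$, with the change confined to $K=[t_0,t_1]\times D_0$. The germs along the atomic leaves are unchanged, and so are their framings. By adding and discarding boxes, we find a primitive of $\Omega$ that contains $U_0$ and whose other boxes miss $K$.

Choose a section that is disjoint from $K$ and contains discs just below and just above $K$. Give the label $0$ to all arcs that meet $K$. This labelled section serves for $\Omega'$ as well, with the same sets $T_{ij}$. The integral \eqref{eq:exact} is also unchanged, because $f$ has a real lift on $U_0$. So $\Omega'$ is exact.

The set $U_0$ with the coordinate $(g^t)^{-1}\circ z_{U_0}$ is a box $U_0'$ for $\Omega'$. The two foliations coincide on $U_0\setminus K$, so the sheaf $\cT_{U_0'U_0}$ is defined there. Let $s_*$ be its section that is zero below and beside $K$, and that is given on $\{t>t_1\}$ by the expression $\int\Ang_g(x,y)\,dm(y)$. The two definitions agree on their overlap by \eqref{eq:zero}. Replacing $s_{0j}$ by $s_*+s_{0j}$ for $j\ne0$, and $s_{j0}$ accordingly, gives a primitive of $\Omega'$. As in \eqref{eq:cob},
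\[
\Hreg(\Omega')-\Hreg(\Omega)=\nu_{s_*}(R(\Sigma_0))-\nu_{s_*}(\Sigma_0).
\]
The contributions of the arcs that miss $K$ cancel. What remains is the value of $\nu_{s_*}$ on a copy of $D_0$ above $K$, minus its value on a copy below $K$. This is $\Phi(g,m)$, which proves property (4).

\medskip
\emph{Step 5 (plugs).} By \ref{ES1}, it is enough to consider a plug over a small disc. We can choose its transverse coordinate to be an area-preserving embedding in $B_{1/4}$. Step 4 then gives $\Hreg(\Omega\#\cP)=\Hreg(\Omega)+\Phi(\Cal(\cP))$. Smooth plugs in a smooth structure change the classical helicity by their Calabi invariant \cite{GG97}, \cite[Lemma 4.10]{ES}. By Step 2, $\Phi$ is therefore the identity on $\R$. \qed

\section{Infinite products in the universal Calabi group}\label{sec:null}

In this section we extend the naturality of $\Cal$ to certain infinite products. A \emph{null family} is a countable family of disjoint closed discs whose diameters tend to zero.

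Let $(D_i)$ be a null family in a closed disc, or a finite union of closed discs, with a good measure $m$. Assume that each $\partial D_i$ has measure zero. Let $g_i$ be an area-preserving homeomorphism of $D_i$ that fixes $\partial D_i$ pointwise. The \emph{null product} $g=\prod g_i$ is the homeomorphism equal to $g_i$ on $D_i$ and to the identity elsewhere.

\begin{prop}\label{prop:null}
The class $\Cal_m(g)$ depends only on the isomorphism types of the triples $(D_i,m|_{D_i},g_i)$. It does not depend on how the discs are placed, or on the measure outside them.
\end{prop}

Different placements need not give conjugate products, since the discs may accumulate on quite different sets. We will make the products conjugate by adding many copies of each $g_i$. The following lemma is proved by the methods of \cite{Fat}.

\begin{lem}\label{lem:move}
Let $Q$ be a compact connected surface with a good measure $m$, and let $\varepsilon>0$. There is $\delta>0$ with the following property. Let $(A_j)$ and $(A_j')$ be two finite families of disjoint closed discs in the interior of $Q$, with null boundaries, such that $\operatorname{diam}(A_j\cup A_j')<\delta$ and $\sum m(A_j)<\delta$. Then any area-preserving homeomorphisms $A_j\to A_j'$ extend to an area-preserving homeomorphism of $Q$ that fixes $\partial Q$ and moves points by less than $\varepsilon$.
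\end{lem}

\begin{proof}
We first ignore area. Give $Q$ a Riemannian metric, and pick interior points $x_j\in A_j$ and $x_j'\in A_j'$. Move all the $x_j$ to the $x_j'$ simultaneously, along short paths in general position, so that no collision occurs. This motion extends to the flow of a time-dependent vector field of size $O(\delta)$. Precompose its time-one map with a homeomorphism, supported near the $A_j$, that shrinks each $A_j$ very close to $x_j$. The image of $A_j$ now lies inside $A_j'$. By the Schoenflies theorem, a correction supported near the $A_j'$ produces an extension $k$ of the given maps. It tends uniformly to the identity as $\delta\to0$.

Remove the interiors of the $A_j'$ from $Q$. On what is left, $m$ and $k_*m$ are good measures of equal mass, and both tend weakly to $m$ as $\delta\to0$. Fix a triangulation of $Q$ of mesh less than $\varepsilon/10$ with null edges. Fix disjoint small discs, one across each interior edge, and call them gates. For small $\delta$, we can push the edges and the gate boundaries slightly, so that they avoid the $A_j'$ and are null for both measures.

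The difference between the two masses of each triangle tends to zero with $\delta$, while the mass of each half of a gate stays bounded below. The dual graph is connected. So we can equalize the masses of all triangles by moving a little mass between the halves of each gate. The Oxtoby--Ulam theorem realizes this by a homeomorphism supported in the gates minus the $A_j'$. A second application, in each triangle minus the $A_j'$, makes the two measures equal. Compose $k$ with these two corrections.
\end{proof}

We also need a matching property. If two families of equally many points of $Q$ have normalized counting measures close enough to $m/m(Q)$, then they can be matched so that partners are at distance less than $\delta/3$. To see this, cut $Q$ into pieces of positive measure, null frontier and diameter less than $\delta/6$. By connectedness, any proper union of pieces touches a further piece. The condition of Hall's marriage theorem follows.

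\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $(D_i)$ and $(D_i')$ be two placements, with products $g$ and $g'$. By naturality and the Oxtoby--Ulam theorem, we may assume that both lie in the interior of the same closed disc $D$. Finitely many factors can be compared by naturality, so we may discard them. The accumulation sets $C$ and $C'$ of the two families are closed and nowhere dense.

We will choose integers $n_1<n_2<\cdots$, which divide the remaining indices into blocks $[n_k,n_{k+1})$. The even and the odd blocks are handled in two separate constructions. Each one adds extra copies of the discs on both sides. Some copies are \emph{live} and carry the map $g_i$, and the others are \emph{blank} and carry the identity. Each construction maintains two area-preserving homeomorphisms $h$ and $f$ of $D$ that fix $\partial D$, both initially the identity. For every index $i$ it has treated, they match the discs of type $i$, through the given identifications, as follows:
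\begin{align*}
h:&\quad\{D_i\}\cup\{\text{live}\}\longrightarrow\{D_i'\}\cup\{\text{live}'\},&\{\text{blank}\}&\longrightarrow\{\text{blank}'\},\\
f:&\quad\{D_i\}\cup\{\text{blank}\}\longrightarrow\{D_i'\}\cup\{\text{blank}'\},&\{\text{live}\}&\longrightarrow\{\text{live}'\}.
\end{align*}
At stage $k$ we first choose $n_k$. This completes block $k-1$, which we then treat.

\emph{Step 1 (choice of $n_k$).} Consider the construction with the parity of $k$. It has already treated the blocks $k-2,k-4,\dots$. Let $Q$ and $Q'$ be the complements of the interiors of all the discs it has matched on the two sides. Both $h$ and $f$ map $Q$ onto $Q'$. Choose $\varepsilon$ so small that postcomposing with an $\varepsilon$-small map changes $h^{\pm1}$ and $f^{\pm1}$ by less than $2^{-k}$. Let $\delta$ be given by Lemma \ref{lem:move} for $Q'$.

Choose large, well equidistributed finite sets $P\subset\operatorname{int}Q\setminus C$ and $P'\subset\operatorname{int}Q'\setminus C'$ of the same cardinality. By the matching property, each of $h(P)$ and $f(P)$ can be matched with $P'$ within $\delta/3$. We may assume that this remains true after one arbitrary point is added to each side.

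Surround the points of $P$ and of $P'$ by disjoint balls of diameter less than $2^{-k}$, with closures in $\operatorname{int}Q\setminus C$ and $\operatorname{int}Q'\setminus C'$ respectively. Take them so small that the balls about $P'$, and the images under $h$ and $f$ of those about $P$, have diameter less than $\delta/3$. Now take $n_k$ so large that the following hold.
\begin{itemize}
\item For $i\ge n_k$, the discs $D_i$ and $D_i'$ miss the balls on their respective sides.
\item For $i\ge n_k$, the discs $h(D_i)$, $f(D_i)$ and $D_i'$ have diameter less than $\delta/3$.
\item $(2|P|+1)\sum_{i\ge n_k}m(D_i)$ is less than $\delta$ and less than the area of each ball.
\end{itemize}

\emph{Step 2 (treatment of block $k$).} Once $n_{k+1}$ is known, place disjointly in each of these balls one live and one blank copy of $D_i$, for every $i$ in the block. The matchings of Step 1 pair off the discs of type $i$ in the required way. Lemma \ref{lem:move} realizes these pairings by $\varepsilon$-small corrections of $h$ and $f$, supported in $Q'$.

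\emph{Step 3 (conclusion).} In the even construction, $h$ and $f$ converge to area-preserving homeomorphisms. Let $g_{\mathrm{ev}}$ and $g_{\mathrm{ev}}'$ be the products over the even blocks, and let $v$ and $v'$ be the null products over the live copies. By construction,
\[
h\,(g_{\mathrm{ev}}v)\,h^{-1}=g_{\mathrm{ev}}'v'\qquad\text{and}\qquad f\,v\,f^{-1}=v'.
\]
Hence $g_{\mathrm{ev}}$ and $g_{\mathrm{ev}}'$ have the same class in $\cR$. The same argument applies to the odd blocks.
\end{proof}

For $\lambda>0$, rescaling the measure defines an automorphism $\lambda_*$ of $\cR$, given by $\lambda_*\Cal_m(g)=\Cal_{\lambda m}(g)$. It acts on $\R$ as multiplication by $\lambda^2$. The next lemma is a form of the classical infinite repetition trick.

\begin{lem}\label{lem:sum}
There is an endomorphism $\Xi$ of $\cR/\R$ such that $\Xi\big(x-(\tfrac12)_*x\big)=x$ for all $x$.
\end{lem}

\begin{proof}
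Fix a closed disc $(D,m)$. Place copies of $(D,2^{-n}m)$, for $n\ge0$, as a null family in a larger disc. Send an area-preserving homeomorphism $g$ of $D$ fixing the boundary to the null product of its copies. This is a homomorphism, so it induces $\Xi:\cR\to\cR$.

Let $x$ be the class of $g$. Then $(\frac12)_*x$ is represented by a copy of $(D,m/2,g)$ inside $D$. So $\Xi((\frac12)_*x)$ is the class of a null product of the triples $(D,2^{-n}m,g)$ with $n\ge1$. Proposition \ref{prop:null} gives $\Xi(x)-\Xi((\frac12)_*x)=x$. For $x\in\R$ this reads $\Xi(\frac34x)=x$. Hence $\Xi$ preserves $\R$ and descends to $\cR/\R$.
\end{proof}

\section{Spreading the atomic leaves}\label{sec:spread}

In this section we extend the invariant $\ob$ of \ref{ES2} and prove Theorem \ref{thm:universal}.

\begin{prop}\label{prop:Ob}
The invariant $\ob$ extends to an isomorphism invariant $\Ob(\Omega)\in\cR/\R$ of all measured foliations of full support. It satisfies $\Ob(\Omega\#\cP)=\Ob(\Omega)+\Cal(\cP)$ modulo $\R$ for every plug $\cP$.
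\end{prop}

\subsection{Spreadings}

Let $\Omega$ have full support. Let $\Lambda_c$ be the non-atomic part of $\Lambda$, and put $Z=Y\setminus\supp\Lambda_c$. This is an open union of leaves. On $Z$ the measure $\Lambda$ is purely atomic, and its atoms are dense in every transversal. Fix a section $\Sigma$.

\begin{definition}
A \emph{spreading} $(\cD,\eta)$ consists of a null family $\cD$ in $Z\cap\operatorname{int}\Sigma$ and a measure $\eta$ carried by its discs. We require that the interiors of the discs contain every atom in $Z\cap\Sigma$, and that $\eta$ restricts on each $D\in\cD$ to a good measure of mass $\Lambda(D)$.
\end{definition}

For every $\lambda>0$, the measure $\Lambda_c+\lambda\eta$ on $\Sigma$ is good. One spreading \emph{refines} another if each of its discs lies in a disc of the other. Spreadings exist, and any finitely many have a common refinement. Indeed, enumerate the atoms, and surround each one that is not yet covered by a very small disc with no atom on its boundary.

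Suppose that $(\cD',\eta')$ refines $(\cD,\eta)$. On each disc of $\cD$, the measures $\eta$ and $\eta'$ are good and have the same mass. So there is a homeomorphism of $\Sigma$ that carries $\eta$ to $\eta'$ and is the identity outside the interiors of the discs of $\cD$. We call such a homeomorphism, or its inverse, a \emph{step}. A \emph{chain} is a finite composition of steps. Any two spreadings are joined by a chain, and chains preserve $\Lambda_c$.

\begin{lem}\label{lem:chain}
If $g$ is a chain from $(\cD,\eta)$ to itself, then $\Cal_{\Lambda_c+\lambda\eta}(g)=\lambda_*\Cal_{\Lambda_c+\eta}(g)$ for all $\lambda>0$.
\end{lem}

\begin{proof}
Write $g=g_N\cdots g_1$ as a composition of steps. Let $(\cD_*,\eta_*)$ refine all the spreadings that occur. Choose a step $q_a$ from the $a$-th of them to $(\cD_*,\eta_*)$, with $q_N=q_0$. Then $q_0gq_0^{-1}$ is the product of the maps $q_ag_aq_{a-1}^{-1}$.

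Each of these maps preserves $\eta_*$ and is a null product over the coarser of two consecutive families. The discs of that family lie in $Z$, where $\Lambda_c+\lambda\eta_*$ agrees with $\lambda(\Lambda_c+\eta_*)$. By Proposition \ref{prop:null}, the map has the same class for these two measures. Summing over $a$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Ob}}

\emph{Step 1 (definition).} Call a spreading \emph{fine} if, for some partition of $\Sigma$ into branches of $R$, each of its discs lies in the interior of a branch. Every spreading has a fine refinement, because the frontiers of branches contain no atoms. If $(\cD,\eta)$ is fine, then $(R\cD,R_*\eta)$ is again a spreading. Choose a chain $k$ from it to $(\cD,\eta)$.

Cut $Y$ along $\Sigma$ and reglue by $k$, so that an arc ending at $y$ is continued by the arc starting at $k(y)$. Since $k$ fixes $\partial\Sigma$, the result is a closed foliated manifold. Its return map $kR$ preserves $\Lambda_c+\lambda\eta$. This measure therefore defines a transverse measure, which has full support and no atoms. We obtain a $C^0$ Hamiltonian structure $\Omega_\lambda$ for each $\lambda>0$. Define
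\begin{equation}\label{eq:Ob}
\Ob(\Omega)=\ob(\Omega_1)-\Xi\big(\ob(\Omega_1)-\ob(\Omega_{1/2})\big).
\end{equation}
If $\Lambda$ has no atoms, then $Z$ is empty and $\Omega_\lambda=\Omega$. In that case $\Ob(\Omega)=\ob(\Omega)$.

\medskip
\emph{Step 2 (independence of the spreading and the chain).} Let $(\cD',\eta',k')$ be a second choice, giving structures $\Omega_\lambda'$. Let $q$ be a chain of two steps from $(\cD,\eta)$ to $(\cD',\eta')$, through a common refinement. Both steps are supported in fine families. So $q$ extends along the arcs, by $\ell_y\mapsto\ell_{q(y)}$, to a homeomorphism of the cut manifold. It is continuous because the tubes over the discs of a fine family become arbitrarily thin. For every $\lambda$, this homeomorphism identifies $\Omega_\lambda'$ with the structure built from $(\cD,\eta)$ and the chain
\[
k''=q^{-1}k'\,(RqR^{-1}).
\]
Now $k''=gk$, where $g$ is a chain from $(\cD,\eta)$ to itself. Regluing by $gk$ amounts to regluing by $k$ and then inserting a plug with time-one map $g$, over a slight enlargement of $\Sigma$. By \ref{ES2} and Lemma \ref{lem:chain},
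\[
\ob(\Omega_\lambda')=\ob(\Omega_\lambda)+\lambda_*x
\]
for some $x$ that does not depend on $\lambda$. The right side of \eqref{eq:Ob} thus changes by $x-\Xi(x-(\frac12)_*x)$, which is zero by Lemma \ref{lem:sum}.

\medskip
\emph{Step 3 (independence of the section).} Any two sections are disjoint from a third. It is therefore enough to compare $\Sigma$ with a section $\Sigma'$ obtained by adding discs. Choose a spreading on $\Sigma$ so fine that its tubes avoid $\partial\Sigma'$, and transport it along these tubes to the new discs. This gives a fine spreading on $\Sigma'$. As the chain, we can take $k$ on $\Sigma$ and the identity on the new discs. The resulting structures $\Omega_\lambda$ are the same as before. So $\Ob$ is well defined, and hence it is an isomorphism invariant.

\medskip
\emph{Step 4 (plugs).} By \ref{ES1}, we may assume that $\cP$ changes $\Omega$ only in a small closed box $K$. The transverse measure in a plug is an area form, so $K$ is disjoint from $\overline Z$. Choose $\Sigma$ disjoint from $K$, as in the proof of Theorem \ref{thm:explicit}. The set $Z$ and the return map on $Z\cap\Sigma$ are the same for $\Omega$ and $\Omega\#\cP$, so we can use the same $(\cD,\eta,k)$ for both. Then $(\Omega\#\cP)_\lambda=\Omega_\lambda\#\cP$, and the area form of the plug does not depend on $\lambda$. Both $\ob(\Omega_1)$ and $\ob(\Omega_{1/2})$ increase by $\Cal(\cP)$, and therefore so does \eqref{eq:Ob}. \qed

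\subsection{Proof of Theorem \ref{thm:universal}}

Choose a linear retraction $\pi:\cK\to\R$. By Theorem \ref{thm:explicit}, $\pi\circ\Phi$ is a retraction of $\cR$ onto $\R$. Hence
\[
\cR\longrightarrow(\cR/\R)\times\R,\qquad x\longmapsto\big(x\bmod\R,\ \pi\Phi(x)\big)
\]
is an isomorphism. An exact measured foliation of full support has no isolated atomic leaves. So we may define $\Hbar(\Omega)$ as the preimage of $\big(\Ob(\Omega),\,\pi\Hreg(\Omega)\big)$.

For a smooth structure $\omega$ this pair is $(0,\Hel(\omega))$, which gives Extension. Invariance and Calabi Compatibility hold in each component, by Proposition \ref{prop:Ob} and Theorem \ref{thm:explicit}. \qed

\section{From measured foliations to flows}\label{sec:flows}

Let $\psi$ be a topological flow without rest points on $Y$ that preserves a finite measure $\mu$. Its flow lines form an oriented $C^0$ foliation, and $\mu$ is locally the product of time with a transverse measure $\Lambda$ \cite[Proposition 8.6, Lemma 8.11]{ES}. We call the resulting measured foliation $\Omega_{\psi,\mu}$.

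Given a section, $\mu$ is the integral against $\Lambda$ of the time measures on the arcs $\ell_y$. So the integral in \eqref{eq:exact} is the mass flow of $\psi$ per unit time, evaluated on $f$. Thus $\Omega_{\psi,\mu}$ is exact if and only if the flow is. In particular, Theorem \ref{thm:explicit} defines the helicity of every exact invariant measure whose support has no isolated periodic orbit.

\begin{proof}[Proof of Theorem \ref{thm:flows}]
If $\mu$ is a volume form, then $\Lambda$ has full support. The chosen real-valued Calabi extension is $\operatorname{pr}\circ\Cal$ for a retraction $\operatorname{pr}:\cR\to\R$. Define the helicity of $\psi$ to be $\operatorname{pr}\Hbar(\Omega_{\psi,\mu})$.

For the flow of a smooth vector field $X$, we have $\Omega_{\psi,\mu}=\iota_X\mu$. A volume- and orientation-preserving conjugacy is an isomorphism of the measured foliations. Inserting a plug in the flow inserts the same plug in its measured foliation. The three properties in Theorem \ref{thm:universal} therefore give the result.
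\end{proof}

\end{document}
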